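\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,booktabs,geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Pp}{\mathbb P}
\newcommand{\Ee}{\mathbb E}
\newcommand{\cov}{\operatorname{cov}_{\min}}
\newcommand{\alt}[1]{\sum_{\emptyset\ne A\subseteq #1}(-1)^{|A|+1}}

\title[Extremal graphs for the best-start cover time]
{Extremal Graphs for the Cover Time from the Best Starting Vertex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider simple random walk on a connected graph with $n$ vertices, started
at the vertex that minimizes its expected cover time. Answering a question of
Aldous, Feige proved that the largest possible value of this time is
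$(2/27+o(1))n^3$. We determine the maximum exactly for all sufficiently large
$n$ and show that a unique graph attains it. The maximum equals
\[
 \frac{2n^3}{27}+\lambda_nn+O(\log n),
\]
where $\lambda_n$ is explicit and has period $18$. The extremal graph is a
clique with two equal tails in six residue classes, a clique with three equal
tails in ten, and a clique with a tail and a fork in the other two. The proof
applies inclusion--exclusion to hitting times. The leading term takes the same
value on a whole family of trees, a degree-weighted resistance potential
separates these trees at order $n$, and the small probability of missing a
clique vertex breaks the remaining ties. When $n\equiv2\pmod{18}$, the best
graph beats its closest competitor by only $\Theta(n^{-1}\log n)$.
\end{abstract}

\maketitle

\section{Introduction}

The expected time that simple random walk needs to visit every vertex of a
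graph depends on where the walk starts, so the search for the slowest graph
has a worst-start and a best-start version. This paper concerns the second.
Let $C$ be the cover time, and put
\[
 \cov(G)=\min_{x\in V(G)}\Ee_xC,
 \qquad
 M_n=\max_G\cov(G),
\]
where $G$ ranges over connected simple graphs with $n$ vertices. In answer to
a question of Aldous, Feige~\cite{Feige96} proved that
$M_n=(2/27+o(1))n^3$. The problem that remains is to find $M_n$ itself and
the graphs that attain it.

The commute-time identity points to a candidate. Attach two paths of length
$\ell/2$ to a clique on $n-\ell$ vertices. If the resulting graph has $m$
edges, then the walk needs about $m\ell$ steps to go from one end to the
other. This is about $\ell(n-\ell)^2/2$, which has maximum $2n^3/27$ at
$\ell=n/3$.

For several related parameters, the natural candidate is exactly extremal.
Brightwell and Winkler~\cite{BW} proved that a lollipop, which is a clique
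with one tail, maximizes the hitting time. Jonasson~\cite{Jonasson} did the
same for the commute time. Feige~\cite{Feige95} found the asymptotic maximum
$4n^3/27$ of the worst-start cover time, and the recent preprint
\cite{Lollipop} shows that a lollipop is its unique maximizer for every
$n\ge6$. These results do not address the best start, since a lollipop is
covered in $O(n^2)$ expected steps from the end of its tail. We know of no
refinement of Feige's estimate for $M_n$.

The best-start problem is degenerate at leading order. Three tails of length
$\ell/3$ also give a cover time of about $m\ell$. So does a tail of length
$t+b$ together with a fork having a stem of length $t$ and two prongs of
length $b$, whenever $2t+3b=\ell$. The choice among these graphs is therefore
made by lower-order terms and by divisibility.

Our main theorem carries out this choice. For large $n$ the maximizer is
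unique, belongs to the family just described, and has a shape determined by
$n$ modulo $18$. The two-tailed candidate wins in only six of the eighteen
classes. The expansion of $M_n$ has no quadratic term, and its linear
coefficient oscillates between $4/9$ and $10/9$.

The proof rests on an exact formula. When the effective resistances between
the leaves of a graph agree with those of a tree of total length $w$, the
expected time to visit all leaves from a leaf $x$ is
\begin{equation}\label{eq:intro}
 mw-2m\delta(x)-\tfrac12\Ee_x[U(x)-U(Z)].
\end{equation}
Here $Z$ is the last leaf visited, $U$ is the degree-weighted sum of
effective resistances, and $\delta(x)\ge0$ measures the time spent at
vertices from which at least three directions lead to unvisited leaves. In an
extremal graph the last two terms must be small. This forces all leaves to
have the same depth and limits their number.

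The spanning-tree method for cover times is due to Aleliunas, Karp, Lipton,
Lov\'asz and Rackoff~\cite{AKLLR}. The potential $U$ comes from
Tetali~\cite{Tetali}; see also Coppersmith, Tetali and Winkler~\cite{CTW}.
Feige~\cite{Feige96} combined the two to bound the cover time by half the
commute weight of a spanning tree plus a potential difference. Formula
\eqref{eq:intro} identifies the slack in his bound on trees. The argument in
\cite{Lollipop}, like ours, treats a dense part of the graph separately from
the rest.

Section~\ref{sec:main} introduces the candidates and states the theorem.
Section~\ref{sec:expansion} develops the expansion, and
Section~\ref{sec:proof} uses it to select the maximizer.
Sections~\ref{sec:numerical} and~\ref{sec:conclusion} discuss the closest tie
and what is left open. Appendix~\ref{app:values} evaluates the candidates, and
Appendix~\ref{app:localization} excludes all other graphs.

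\section{Problem and main result}\label{sec:main}

\subsection{Model and classical identities}

A \emph{network} is a finite connected graph with positive edge conductances.
Its random walk $(X_i)$ follows each edge with probability proportional to its
conductance. Unweighted graphs have unit conductances. Write $c(y)$ for the
total conductance at $y$, $R$ for effective resistance, and $\tau_A$ for the
hitting time of a set $A$. Put
\[
 H(x,A)=\Ee_x\tau_A,\qquad
 g_A(x,y)=\frac{\Ee_x\#\{i<\tau_A:X_i=y\}}{c(y)},\qquad
 h_N=\sum_{i=1}^N\frac1i.
\]
The Green function $g_A$ is symmetric, and
\begin{equation}\label{eq:green}
 g_{\{a\}}(x,y)=\tfrac12\{R(x,a)+R(y,a)-R(x,y)\}.
\end{equation}
On an unweighted graph with $m$ edges, this gives Tetali's
formula~\cite{Tetali}
\begin{equation}\label{eq:tetali}
 H(x,y)=mR(x,y)+\tfrac12\{U(y)-U(x)\},
 \qquad U(v)=\sum_z\deg(z)R(z,v),
\end{equation}
and the commute-time identity $H(x,y)+H(y,x)=2mR(x,y)$ of \cite{CRRST}.

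Besides the triangle inequality for $R$ and the principles of Rayleigh and
Thomson, we use the following standard facts; see \cite{AF,LP}.
\begin{enumerate}
\item[(F1)] If $vv'$ is a bridge of an unweighted graph, with $m_v$ edges on
the side of $v$, then $H(v,v')=2m_v+1$.
\item[(F2)] (Foster.) In a connected unweighted multigraph with $N$ vertices,
the effective resistances across the edges sum to $N-1$.
\item[(F3)] (Matthews~\cite{Matthews}.) From a vertex of $S$, the expected
time to visit all of $S$ is at most $h_{|S|}\max_{x,y\in S}H(x,y)$.
\item[(F4)] If the walk on an unweighted graph is at its starting vertex at a
stopping time $\tau$ of finite mean, then its expected number of visits to $y$
before $\tau$ is $\deg(y)\Ee\tau/(2m)$.
\item[(F5)] The restriction of $R$ to $S\times S$ determines the law of the
order in which a walk started in $S$ first visits the vertices of $S$.
\item[(F6)] A clique on $k$ vertices is electrically equivalent to a star
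whose $k$ edges have resistance $1/k$.
\end{enumerate}
All asymptotic notation refers to $n\to\infty$.

\subsection{The candidate graphs}

For integers $t,b\ge0$, set
\[
 \ell=2t+3b,\qquad k=n-\ell,
\]
and assume $\ell\ge2$ and $k\ge3$. The graph $G_n(t,b)$ is built from a
clique on $k$ vertices as follows.
\begin{itemize}
\item If $t=0$, attach three paths of length $b$ at distinct clique vertices.
\item If $t\ge1$, attach a path of length $t+b$, the \emph{tail}, at a clique
vertex $o_1$. At another clique vertex $o_2$ attach a path of length $t$, the
\emph{stem}. At the far end of the stem attach two paths of length $b$, the
\emph{prongs}.
\end{itemize}
Thus $G_n(0,b)$ has three equal tails and $G_n(t,0)$ has two. Every
$G_n(t,b)$ has $\binom k2+\ell$ edges. Writing $\ell=n/3+u$ and expanding, we
obtain
\begin{equation}\label{eq:Psi}
 \Psi_n(\ell):=\Bigl\{\binom k2+\ell\Bigr\}\ell
 =\frac{2n^3}{27}+\frac n2\,u(1-u)+\frac{u^2(u+3)}2.
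\end{equation}

\subsection{Main result}

\begin{theorem}[Extremal graphs for the best start]\label{thm:main}
There is $n_0$ with the following property. Let $n=18j+i\ge n_0$, where
$0\le i\le17$. Up to isomorphism, exactly one connected simple graph on $n$
vertices attains $M_n$. It is $G_n(t,b)$, with $(t,b)$ as follows.
\begin{center}
\upshape
\begin{tabular}{llll}
\toprule
$i$ & $(t,b)$ & shape & $9\lambda_n$\\
\midrule
$0,1$ & $(0,\,2j)$ & three tails & $9,7$\\
$2$ & $(3j-1,\,1)$ & tail and fork with short prongs & $4$\\
$3,4,5$ & $(3j+1,\,0)$ & two tails & $6,7,7$\\
$6,7,8,9$ & $(0,\,2j+1)$ & three tails & $9,10,10,9$\\
$10,11,12$ & $(3j+2,\,0)$ & two tails & $7,7,6$\\
$13$ & $(1,\,2j+1)$ & tail and fork with short stem & $5$\\
$14,15,16,17$ & $(0,\,2j+2)$ & three tails & $7,9,10,10$\\
\bottomrule
\end{tabular}
\end{center}
With $\lambda_n$ as in the last column,
\begin{equation}\label{eq:main}
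 M_n=\frac{2n^3}{27}+\lambda_nn+\frac{\chi_n}4\log n+O(1),
\end{equation}
where $\chi_n=1$ for $i\in\{2,3,4,5,10,11,12\}$ and $\chi_n=0$ otherwise.
\end{theorem}

The exact value of $M_n$ is the sum of \eqref{eq:leaf-value} and the
appropriate one of \eqref{eq:exact-fork} and \eqref{eq:exact-three}. We do not
give a numerical value for $n_0$. Section~\ref{sec:numerical} explains why it
should be expected to exceed $10^8$.

\section{The inclusion--exclusion expansion}\label{sec:expansion}

For a nonempty vertex set $S$, let $C_S$ be the time by which every vertex of
$S$ has been visited, and let $Z_S=X_{C_S}$. Put
\[
 L_S(x,y)=\frac{\Ee_x\#\{i<C_S:X_i=y\}}{c(y)}.
\]
If $\sigma$ is a linear order on $S$ and $\sigma_A$ denotes the first element
of $A$, then for every function $\phi$,
\begin{equation}\label{eq:ie}
 \alt S\phi(\sigma_A)=\phi(\text{last element of }S).
\end{equation}
For $a\in A$, define
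\[
 \kappa_A(x)=\tfrac12\Ee_x[R(x,a)-R(X_{\tau_A},a)],
 \qquad
 \Theta_S(x)=\alt S\kappa_A(x).
\]

\begin{lemma}[Resistance and potential terms]\label{lem:split}
The quantity $\kappa_A(x)$ does not depend on the choice of $a\in A$. The
function $L_S$ is symmetric, and
\begin{equation}\label{eq:L}
 L_S(x,y)=\Theta_S(x)+\tfrac12\Ee_x[R(Z_S,y)-R(x,y)].
\end{equation}
In particular, on an unweighted graph with $m$ edges,
\begin{equation}\label{eq:C}
 \Ee_xC_S=2m\Theta_S(x)+\tfrac12\Ee_x[U(Z_S)-U(x)].
\end{equation}
\end{lemma}

\begin{proof}
By the strong Markov property and \eqref{eq:green},
\[
 g_A(x,y)=g_{\{a\}}(x,y)-\Ee_xg_{\{a\}}(X_{\tau_A},y)
 =\kappa_A(x)+\tfrac12\Ee_x[R(X_{\tau_A},y)-R(x,y)].
\]
This shows that $\kappa_A$ is independent of $a$. Applying \eqref{eq:ie} to
the order of first visits gives $L_S=\alt Sg_A$, which is symmetric, and then
\eqref{eq:L}. Multiply by $\deg(y)$ and sum over $y$ to get \eqref{eq:C}.
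\end{proof}

Let $\nu$ be a stationary distribution of the kernel $\Pp_x(Z_S\in\cdot)$ on
$S$, and put $F(S)=\sum_x\nu(x)\Theta_S(x)$. By \eqref{eq:L},
$\sum_x\nu(x)L_S(x,y)=F(S)$ for every $y$. Since $L_S$ is symmetric, $F(S)$
does not depend on the choice of $\nu$. Averaging \eqref{eq:C} over $\nu$
gives
\begin{equation}\label{eq:min-F}
 \min_{x\in S}\Ee_xC_S\le2mF(S).
\end{equation}

\subsection{Comparison with trees}

\begin{lemma}[Comparison]\label{lem:compare}
Suppose that two networks both contain $S$ and that their resistances satisfy
$R\le R'$ on $S\times S$. Then $F(S)\le F'(S)$.
\end{lemma}

\begin{proof}
Run independent walks on the two networks, started from $\nu$ and $\nu'$. Let
$\sigma,\sigma'$ be the orders in which they first visit $S$, with last
elements $Z,Z'$. Take $a=\sigma'_A$ in the definition of $\kappa_A$. By
\eqref{eq:ie}, and because $Z$ has law $\nu$,
\begin{equation}\label{eq:two-orders}
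 2F(S)=\Ee\Bigl[R(Z,Z')-\alt SR(\sigma_A,\sigma'_A)\Bigr].
\end{equation}
The right side is symmetric in the two orders. The same expression with $R'$
in place of $R$ therefore equals $2F'(S)$.

Fix the orders and two vertices $v\ne v'$. If there are sets $A$ with
$(\sigma_A,\sigma'_A)=(v,v')$, they are exactly the sets $\{v,v'\}\cup B$ with
$B\subseteq W$, where $W$ consists of the vertices that come after $v$ in
$\sigma$ and after $v'$ in $\sigma'$. Their signs $(-1)^{|A|+1}$ add up to
$-1$ if $W$ is empty and to $0$ otherwise. Hence every $R(v,v')$ has a
nonnegative coefficient in \eqref{eq:two-orders}.
\end{proof}

In a tree network, we call the resistance of an edge its \emph{length}. For a
set $S$ of leaves, let $w(S)$ be the length of the subtree that it spans. Let
$e_i$ be the number of edges at $X_i$ that lead toward leaves of $S$ not
visited by time $i$, and put
\[
 \delta_S(x)=\frac12\,\Ee_x\sum_{i\ge0}\frac{(e_i-2)_+}{c(X_i)}.
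\]

\begin{lemma}[Exact formula on trees]\label{lem:tree}
Let $S$ be a set of leaves of a tree network, and let $x\in S$. Then
\begin{equation}\label{eq:tree}
 \Theta_S(x)=\tfrac12w(S)-\delta_S(x).
\end{equation}
If $|S|\le3$, then $\delta_S(x)=0$. If all edges have length at least $1$,
then
\begin{equation}\label{eq:branching}
 \Pp_x(e_i\ge3\text{ for some }i)\le6\delta_S(x).
\end{equation}
\end{lemma}

\begin{proof}
For nonempty $A\subseteq B$, the strong Markov property gives
$\kappa_A(z)=\kappa_B(z)+\Ee_z\kappa_A(X_{\tau_B})$. Also $\kappa_A(z)=0$ for
$z\in A$. Summing with signs and iterating, we obtain
\begin{equation}\label{eq:stages}
 \Theta_S(x)=\Ee_x\sum_{r=1}^{|S|-1}\kappa_{B_r}(x_r),
\end{equation}
where $x=x_1,x_2,\ldots$ lists $S$ in order of first visit and
$B_r=S\setminus\{x_1,\ldots,x_r\}$.

Fix a nonempty $B\subseteq S$ and $a\in B$. Let $T_B$ be the subtree spanned
by $B$, and let $\phi(v)$ be the distance from $a$ to the vertex of $T_B$
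nearest to $v$. If $v\notin B$ and $e_B(v)$ of its edges lead toward $B$, then
\[
 \sum_{v'}c(v,v')\{\phi(v')-\phi(v)\}=(e_B(v)-2)_+.
\]
Since $R(z,a)=\operatorname{dist}(z,T_B)+\phi(z)$, Dynkin's formula gives
\[
 \kappa_B(z)=\tfrac12\operatorname{dist}(z,T_B)
 -\tfrac12\sum_{v\notin B}(e_B(v)-2)_+\,g_B(z,v).
\]
The distances $\operatorname{dist}(x_r,T_{B_r})$ add up to $w(S)$, so
\eqref{eq:stages} yields \eqref{eq:tree}. If $|S|\le3$, then $e_i\le2$ at all
times.

Finally, stop the walk when $e_i\ge3$ for the first time. Suppose that it is
then at $v$, with unvisited set $B$ and $e_i=e$. The $e$ edges leading toward
$B$ separate $v$ from $B$, so $g_B(v,v)=R(v,B)\ge1/e$. The conditional
contribution to $\delta_S(x)$ is thus at least $(e-2)/(2e)\ge1/6$.
\end{proof}

A walk that visits every leaf of a tree visits every vertex. Hence, for a tree
network with vertex set $V$, leaf set $Y$ and total length $w$,
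\begin{equation}\label{eq:F-tree}
 F(V)=F(Y)\le\tfrac12w-\min_{x\in Y}\delta_Y(x).
\end{equation}
Now let $Q$ be a spanning tree of a graph $G$, and give each edge $vv'$ of $Q$
the length $R(v,v')$. The triangle inequality, Lemma~\ref{lem:compare},
\eqref{eq:min-F} and \eqref{eq:F-tree} recover Feige's bound~\cite{Feige96}
\begin{equation}\label{eq:feige}
 \cov(G)\le m\sum_{vv'\in Q}R(v,v').
\end{equation}

\subsection{The values of the candidates}

Each candidate has at most three leaves, so its term $\delta$ vanishes. What
remains is the potential term and the cost of visiting the rest of the clique.

\begin{proposition}[Candidate expansion]\label{prop:values}
Suppose that $\ell=2t+3b=n/3+O(1)$. Let $Y$ be the set of leaves of
$G_n(t,b)$, and let $x$ be the end of a tail. For large $n$, we have
$\cov(G_n(t,b))=\Ee_xC$. Moreover,
\begin{equation}\label{eq:leaf-value}
 \Ee_xC_Y=
 \begin{cases}
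 m(\ell+3/k),&t=0,\\
 m(\ell+2/k)-2b(t+1/k),&t\ge1,
 \end{cases}
\end{equation}
and $\Ee_x(C-C_Y)=O(\log n)$. This correction is $o(1)$ if $t\in\{0,1\}$. If
$b\in\{0,1\}$, then
\begin{equation}\label{eq:correction}
 \Ee_x(C-C_Y)=\frac{\ell+2b}{2k}\,h_{k-2}
 +\frac3n\Bigl(h_{k-2}^2+\frac{\pi^2}6\Bigr)
 +O\Bigl(\frac{\log^2n}{n^2}\Bigr).
\end{equation}
\end{proposition}

The proof is in Appendix~\ref{app:values}.

\begin{lemma}[Best shape for a given clique]\label{lem:shape}
Let $\ell=n/3+O(1)$. The largest value of $\cov(G_n(t,b))$ subject to
$2t+3b=\ell$ is $\Psi_n(\ell)+\beta(\ell)n+O(\log n)$, with $\beta$ and the
maximizing shape as follows.
\begin{center}
\upshape
\begin{tabular}{lcccccc}
\toprule
$\ell\bmod6$&$0$&$1$&$2$&$3$&$4$&$5$\\
\midrule
shape&$t=0$&$b=1$&$b=0$&$t=0$&$b=0$&$t=1$\\
$9\beta(\ell)$&$9$&$3$&$6$&$9$&$6$&$4$\\
\bottomrule
\end{tabular}
\end{center}
Every other solution $(t,b)$ gives a value smaller by $\Omega(n)$.
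\end{lemma}

\begin{proof}
Here $m/k=n/3+O(1)$. Up to $O(\log n)$, the value therefore exceeds
$\Psi_n(\ell)$ by $n$ if $t=0$, and by $2n/3-2bt$ if $t\ge1$. If $b,t\ge1$,
then $bt\ge\ell/5$. This settles the cases in which $\ell$ is divisible by
$2$ or $3$.

In the other cases, $bt=t(\ell-2t)/3$ is concave in $t$, so it suffices to
inspect the solutions nearest the two ends of the range. The values
$b=1,3$ give $bt=\ell/2+O(1)$ and $3\ell/2+O(1)$. For $\ell\equiv1\pmod 6$,
the values $t=2,5$ give $2\ell/3+O(1)$ and $5\ell/3+O(1)$. For
$\ell\equiv5\pmod 6$, the values $t=1,4$ give $\ell/3+O(1)$ and
$4\ell/3+O(1)$.
\end{proof}

\subsection{Localization to the candidates}

\begin{proposition}[Localization]\label{prop:localization}
For large $n$, every graph attaining $M_n$ is isomorphic to some $G_n(t,b)$
with $2t+3b=n/3+O(1)$.
\end{proposition}

Appendix~\ref{app:localization} proves this on three successive scales. The
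scale $n^3$ forces a dense core on about $2n/3$ vertices. The scale $n^2$
forces the rest of the graph to be a forest with at most four leaves, all at
the same depth. The scale $n$ excludes a fourth leaf and makes the core
complete.

\section{Proof of the main theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:localization} and Lemma~\ref{lem:shape}, only $\ell$
remains to be chosen. Put $v=3\ell-n$. By \eqref{eq:Psi}, the best candidate
with a given $\ell=n/3+O(1)$ has value
\[
 \frac{2n^3}{27}+\frac n9\Bigl\{9\beta(\ell)+\frac{v(3-v)}2\Bigr\}+O(\log n).
\]
Call the expression in braces the \emph{score} of $\ell$. It is at most $0$
unless $-2\le v\le5$. For $\ell=6j+e$ we have $v=3e-i$, and the scores in this
range are as follows.
\begin{center}
\begin{tabular}{ccl}
\toprule
$e$&range of $i$&scores, in order of increasing $i$\\
\midrule
$0$&$0,\ldots,2$&$9,\ 7,\ 4$\\
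$1$&$0,\ldots,5$&$3,\ 4,\ 4,\ 3,\ 1,\ -2$\\
$2$&$1,\ldots,8$&$1,\ 4,\ 6,\ 7,\ 7,\ 6,\ 4,\ 1$\\
$3$&$4,\ldots,11$&$4,\ 7,\ 9,\ 10,\ 10,\ 9,\ 7,\ 4$\\
$4$&$7,\ldots,14$&$1,\ 4,\ 6,\ 7,\ 7,\ 6,\ 4,\ 1$\\
$5$&$10,\ldots,17$&$-1,\ 2,\ 4,\ 5,\ 5,\ 4,\ 2,\ -1$\\
$6$&$13,\ldots,17$&$4,\ 7,\ 9,\ 10,\ 10$\\
$7$&$16,17$&$-2,\ 1$\\
\bottomrule
\end{tabular}
\end{center}
For each $i$, the largest score is the number $9\lambda_n$ in the theorem. It
is attained by a single $e$ unless $i\in\{2,5,10\}$.

For $i=5$ and $i=10$, a two-tailed graph ties with a three-tailed graph.
Their values of $\Ee_xC_Y$ differ by $O(1)$, by \eqref{eq:leaf-value}. The
correction $\Ee_x(C-C_Y)$ is $\frac14\log n+O(1)$ for two tails and $o(1)$ for
three. Hence two tails win.

For $i=2$, three graphs tie. With $P=432j^3+144j^2+24j+4$, formula
\eqref{eq:leaf-value} gives
\begin{equation}\label{eq:tie}
 \begin{array}{l@{\qquad}l@{\qquad}l}
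 G_n(0,2j):&k=12j+2,&\Ee_xC_Y=P-1-3/k,\\
 G_n(3j-1,1):&k=12j+1,&\Ee_xC_Y=P-1/k,\\
 G_n(3j+1,0):&k=12j,&\Ee_xC_Y=P+4/k.
 \end{array}
\end{equation}
The first graph again loses $\frac14\log n+O(1)$. For the other two, the
second terms of \eqref{eq:correction} agree up to $O(n^{-2}\log n)$, and the
first terms differ by
\[
 \frac{6j+3}{24j+2}\,h_{12j-1}-\frac{6j+2}{24j}\,h_{12j-2}
 =\frac{h_{12j}+1}{48j}+O\Bigl(\frac{\log n}{n^2}\Bigr).
\]
Their values in \eqref{eq:tie} differ by $-20/(48j)+O(n^{-2})$. Therefore
\begin{equation}\label{eq:last-tie}
 \cov(G_n(3j-1,1))-\cov(G_n(3j+1,0))
 =\frac{h_{12j}-19}{48j}+O\Bigl(\frac{\log^2n}{n^2}\Bigr),
\end{equation}
which is positive for large $n$.

This identifies the maximizer in every residue class. Expansion
\eqref{eq:main} follows from Proposition~\ref{prop:values} and
\eqref{eq:Psi}.
\end{proof}

\section{Numerical illustration}\label{sec:numerical}

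The ordering in the class $n\equiv2\pmod{18}$ cannot be seen on small graphs.
For $n=20$, formulas \eqref{eq:leaf-value} and \eqref{eq:exact-fork} give the
following expected times from the end of a tail.
\begin{center}
\begin{tabular}{lccc}
\toprule
graph&$\Ee_xC_Y$&$\Ee_x(C-C_Y)$&$\Ee_xC$\\
\midrule
two tails, $G_{20}(4,0)$&$604.333$&$2.202$&$606.54$\\
tail and fork, $G_{20}(2,1)$&$603.923$&$2.176$&$606.10$\\
\bottomrule
\end{tabular}
\end{center}
Here the two-tailed graph is the slower one. The main term of
\eqref{eq:last-tie} stays negative until $h_{12j}$ exceeds $19$, which happens
near $n=1.5\times10^8$. The cover times at that point are about
$2.5\times10^{23}$.

\section{Conclusion}\label{sec:conclusion}

Feige's constant $2/27$ is attained by a one-parameter family of shapes.
Theorem~\ref{thm:main} shows that, for large $n$, the exact maximizer lies at
one of the two ends of this family, with $t\le1$ or $b\le1$. Formula
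\eqref{eq:intro} explains why. Its first two terms barely distinguish the
members of the family, while its potential term charges a fork twice the
product of its stem and prong lengths.

The theorem does not determine $M_n$ for $n<n_0$. We expect its table to be
correct from a moderate value of $n$ onward, except that two tails should win
in the class $n\equiv2\pmod{18}$ until the sign change in
\eqref{eq:last-tie}. We have not proved this.

\appendix

\section{Calculations for the candidate graphs}\label{app:values}

\begin{proof}[Proof of Proposition~\ref{prop:values}]
Let $K$ be the clique. Every leaf is at distance $D=t+b$ from $K$, and
$D=\Theta(n)$.

\medskip\noindent\emph{Step 1: visiting the leaves.}
By (F6), the resistances between the leaves are those of a tree with at most
three leaves. Its length $w$ is $\ell+3/k$ if $t=0$ and $\ell+2/k$ otherwise.
By (F5), Lemma~\ref{lem:tree} and \eqref{eq:C},
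\begin{equation}\label{eq:leaf-start}
 \Ee_vC_Y=mw+\tfrac12\Ee_v[U(Z_Y)-U(v)]\qquad(v\in Y).
\end{equation}
If $t=0$, then $U$ is constant on $Y$ by symmetry.

Suppose that $t\ge1$, and let $y\ne x$ be a leaf. By (F1),
$H(x,o_1)=D^2$ and $H(y,o_2)=D^2+2bt$. The fork has $b$ more edges than the
tail, so $U(o_1)-U(o_2)=2b\cdot2/k$. Now \eqref{eq:tetali} gives
\[
 U(x)-U(y)=U(o_1)-U(o_2)+2H(y,o_2)-2H(x,o_1)=4b(t+1/k).
\]
This proves \eqref{eq:leaf-value}.

\medskip\noindent\emph{Step 2: visiting the rest of the clique.}
Let $K'$ be the set of clique vertices with no path attached, and let
$N=|K'|$. Only vertices of $K'$ can be unvisited at time $C_Y$. By
\eqref{eq:ie} and symmetry, for a leaf $y\ne x$,
\begin{equation}\label{eq:clique-ie}
 \Ee_x(C-C_Y)=\alt{K'}\Pp_x(C_Y<\tau_A)\,H(y,A).
\end{equation}
Let $o$ be the clique vertex nearest to $y$, and let $\ell'$ be the number of
edges in the tree attached at $o$. Put $a=|A|$. By (F6), $g_A(o,z)$ equals
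$1/(ka)+1/k$ at $o$ and on that tree, and equals $1/(ka)$ at every other
$z\notin A$. Summing against the degrees gives
\[
 H(y,A)=H_0+\frac{2m}{ka},\qquad H_0=H(y,o)+\frac{2\ell'}k.
\]

Suppose that a nonempty set $B\subseteq Y\setminus\{x\}$ has resistance
$1/(k\alpha)$ to the center of the star in (F6). Then
$\Pp_x(\tau_B<\tau_A)=\alpha/(a+\alpha)$. For $B=\{y\}$ and
$B=Y\setminus\{x\}$, the values of $\alpha$ are, respectively,
\[
 \alpha_1=\frac1{kD+1},\qquad
 \alpha_2=\begin{cases}
 1/\{k(t+b/2)+1\},&t\ge1,\\ 2\alpha_1,&t=0.
 \end{cases}
\]
Hence
$\Pp_x(C_Y<\tau_A)=2\alpha_1/(a+\alpha_1)-\alpha_2/(a+\alpha_2)$. This also
holds for $b=0$, when $\alpha_1=\alpha_2$. The partial-fraction identity
\[
 \sum_{a=1}^N(-1)^{a+1}\binom Na\frac\alpha{a+\alpha}
 =1-\prod_{i=1}^N\frac i{i+\alpha}=:p(\alpha)
\]
and the identity $\sum_{a=1}^N(-1)^{a+1}\binom Na/a=h_N$ evaluate
\eqref{eq:clique-ie}. With
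\[
 \Gamma(\alpha)=H_0\,p(\alpha)
 +\frac{2m}k\Bigl(h_N-\frac{p(\alpha)}\alpha\Bigr),
\]
the result is
\begin{align}
 \Ee_x(C-C_Y)&=2\Gamma(\alpha_1)-\Gamma(\alpha_2),
 &&N=k-2,\quad t\ge1,\label{eq:exact-fork}\\
 \Ee_x(C-C_Y)&=2\Gamma(\alpha_1)-\Gamma(2\alpha_1),
 &&N=k-3,\quad t=0.\label{eq:exact-three}
\end{align}

\medskip\noindent\emph{Step 3: asymptotics.}
Put $h'_N=\sum_{i\le N}i^{-2}$. Both $\alpha_1$ and $\alpha_2$ are
$O(n^{-2})$, and for such $\alpha$,
\[
 p(\alpha)=\alpha h_N-\tfrac12\alpha^2(h_N^2+h'_N)+O(\alpha^3h_N^3).
\]
Since $H_0=O(n^2)$, it follows that
\[
 \Ee_x(C-C_Y)=(2\alpha_1-\alpha_2)
 \Bigl\{H_0h_N+\frac mk(h_N^2+h'_N)\Bigr\}
 +O\Bigl(\frac{\log^2n}{n^2}\Bigr).
\]
This is $O(\log n)$. If $t\in\{0,1\}$, then $2\alpha_1-\alpha_2=O(n^{-3})$,
so it is $o(1)$. If $b\in\{0,1\}$, then
\[
 2\alpha_1-\alpha_2=\frac1{kD}\Bigl(1-\frac b{2D}\Bigr)+O(n^{-4}),
 \qquad H_0=D^2+2bD+O(1).
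\]
Together with $D+3b/2=(\ell+2b)/2$ and $m/(k^2D)=3/n+O(n^{-2})$, this gives
\eqref{eq:correction}.

\medskip\noindent\emph{Step 4: the best starting vertex.}
If $bt=0$, all leaves are equivalent under automorphisms. Otherwise
\eqref{eq:leaf-start} gives $\Ee_yC_Y\ge mw\ge\Ee_xC_Y+2\ell/5$ for each leaf
$y\ne x$.

Now let $z\notin Y$. For $v\in K$, the unit current from $v$ to $Y$ sends at
least $1/4-o(1)$ into each leaf. Its potential $g_Y(\cdot,v)$ is therefore at
least $1/5$ at the neighbor of each leaf, and by the minimum principle at every
vertex outside $Y$. Hence $H(z,Y)\ge k(k-1)/5$, and
$\Ee_zC_Y\ge\Ee_xC_Y+k(k-1)/5$. Since $\Ee_xC=\Ee_xC_Y+O(\log n)$, the vertex
$x$ minimizes the expected cover time.
\end{proof}

\section{Localization}\label{app:localization}

This appendix proves Proposition~\ref{prop:localization}. Let $G$ attain
$M_n$ and have $m$ edges. By Lemma~\ref{lem:shape} and \eqref{eq:Psi},
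\begin{equation}\label{eq:lower}
 \cov(G)\ge2n^3/27-O(n).
\end{equation}

\subsection{The dense core}

Let $B$ be the set of vertices of degree at least $n^{2/3}$. Call an edge
\emph{short} if the effective resistance across it is at most $n^{-1/3}$. By
(F2), at most $n^{4/3}$ edges are not short. Hence all but $4n^{2/3}$ vertices
of $B$ have at least $n^{2/3}/2$ short edges. These vertices lie in at most
$2n^{2/3}$ components of the spanning subgraph formed by the short edges, so
that subgraph has at most $n-|B|+6n^{2/3}$ components.

Extend a spanning forest of this subgraph to a spanning tree of $G$. Every
edge has effective resistance at most $1$, so \eqref{eq:feige} gives
\[
 \cov(G)\le m\,(n-|B|+7n^{2/3}).
\]
Also $m\le e(B)+n^{5/3}$, where $e(B)\le|B|^2/2$ counts the edges inside $B$.
On $[0,1]$, the function $z^2(1-z)/2$ attains its maximum $2/27$ only at
$z=2/3$. Thus \eqref{eq:lower} forces
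\[
 |B|=(2/3+o(1))n,\qquad e(B)=(2/9+o(1))n^2,\qquad m=(2/9+o(1))n^2.
\]

Define the \emph{core} $K$ as the set of vertices of degree at least $2n/5$,
and put $k=|K|$ and $\ell=n-k$. Then $K\subseteq B$ and $|B\setminus K|=o(n)$.
Hence $\ell=(1/3+o(1))n$, and $G[K]$ lacks only $o(n^2)$ edges. By
\eqref{eq:Psi},
\begin{equation}\label{eq:Psi-upper}
 \Psi_n(\ell)\le2n^3/27+O(n).
\end{equation}

Every core vertex has at least $n/20$ neighbors in $K$. Given distinct
$v,v'\in K$, choose disjoint sets of $\lfloor n/50\rfloor$ neighbors of each
in $K\setminus\{v,v'\}$. Only $o(n^2)$ edges between these sets are missing,
so they are joined by a matching of size at least $n/100$. This gives as many
edge-disjoint paths of length $3$ from $v$ to $v'$. Consequently,
\begin{equation}\label{eq:core-R}
 R(v,v')\le R_{G[K]}(v,v')\le\varepsilon:=300/n\qquad(v,v'\in K).
\end{equation}
Hitting times within $K$ are therefore $O(n)$. By (F3), a walk started in $K$
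visits all of $K$ and returns to its starting vertex in expected time
$O(n\log n)$. Call such a stretch of the walk a \emph{core tour}.

Suppose that every walk that visits all of $S$ also meets $K$ and visits all
vertices outside $K$. Then
\begin{equation}\label{eq:insert}
 \Ee_xC\le\Ee_xC_S+O(n\log n).
\end{equation}
Indeed, run the walk until $\tau_K$, wait for a core tour, and then wait until
the vertices of $S$ not seen by time $\tau_K$ have all been visited afresh.
The first and third stages together have mean $\Ee_xC_S$.

\subsection{The rest of the graph is a forest}

Call the components of $G-K$ \emph{branches}. Contract $K$ to a vertex $\rho$
and delete the loops. The resulting multigraph $\widetilde G$ has $\ell+1$
vertices and, say, $\ell+\xi$ edges. Write $\widetilde R_e$ for its effective
resistance across an edge $e$. Choose a spanning tree $T$ of $\widetilde G$
with exactly one edge from $\rho$ to each branch. By (F2),
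\[
 \Delta:=\sum_{e\in T}(1-\widetilde R_e)=\sum_{e\notin T}\widetilde R_e.
\]
Every edge outside $T$ has an endpoint of degree less than $2n/5$. Hence
\begin{equation}\label{eq:excess}
 \xi\le2n\Delta/5.
\end{equation}

Call a branch \emph{plain} if every edge that meets it belongs to $T$. Let
$s$ be the number of plain branches. If a branch meets $\xi'\ge1$ edges
outside $T$, then each of them lies in a fundamental cut of $T$ with at most
$\xi'+1$ edges. The branch therefore contributes at least
$\xi'/(\xi'+1)\ge1/2$ to $\Delta$. So at most $2\Delta$ branches are not plain.

We transfer these resistances to $G$. Let $e=vv'\in T$, with $v,v'\ne\rho$.
The unit current from $v$ to $v'$ in $\widetilde G$ sends $\widetilde R_e$
along $e$, so it sends some amount $\theta\le1-\widetilde R_e$ through $\rho$.
By \eqref{eq:core-R} and the convexity of energy, this amount can be routed
through $G[K]$ with energy at most $\theta^2\varepsilon$. Thomson's principle
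gives
\[
 R(v,v')\le1-(1-\varepsilon)(1-\widetilde R_e).
\]
Fix $z\in K$. For $e=\rho v\in T$, the same routing gives
$R(z,v)\le\widetilde R_e+\varepsilon$.

Identify $\rho$ with $z$, and use these upper bounds as edge lengths on $T$.
The resulting tree network has vertex set $S=(V(G)\setminus K)\cup\{z\}$, and
its resistances dominate those of $G$. Its total length is at most
\[
 \ell-(1-\varepsilon)\Delta+\varepsilon(s+2\Delta)
 =\ell-(1-3\varepsilon)\Delta+\varepsilon s.
\]

Start a walk on this tree at any leaf. For $3\le r\le s-1$, consider the
period during which exactly $r$ plain branches have not yet been entered. Each
is joined to $z$ by an edge of length $1+\varepsilon$. The expected number of
visits to $z$ in this period is therefore $c(z)(1+\varepsilon)/r$, and
$e_i\ge r$ at each visit. It follows that
\[
 \delta\ge\sum_{r=3}^{s-1}\frac{r-2}{2r}\ge\frac{(s-3)_+}6.
\]

Combining \eqref{eq:insert}, \eqref{eq:min-F}, Lemma~\ref{lem:compare} and
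\eqref{eq:F-tree}, we obtain
\[
 \cov(G)\le m\Bigl\{\ell-(1-3\varepsilon)\Delta+\varepsilon s
 -\frac{(s-3)_+}3\Bigr\}+O(n\log n).
\]
By \eqref{eq:excess},
$m\ell\le\Psi_n(\ell)+\xi\ell\le\Psi_n(\ell)+(2/15+o(1))n^2\Delta$. Since
$2/9-2/15>1/12$, it follows from \eqref{eq:Psi-upper} that
\[
 \cov(G)\le\frac{2n^3}{27}-\frac{n^2\Delta}{12}-\frac{m(s-3)_+}4+O(n\log n).
\]
Comparison with \eqref{eq:lower} gives $\Delta<1/2$ and $s\le3$. Thus all
branches are plain, $\widetilde G=T$, and there are at most three branches.

\subsection{All leaves have the same depth}

Let $o_1,\ldots,o_s$ be the core vertices, not necessarily distinct, at which
the branches are attached. We now assign new lengths to $T$. The edge from
$\rho$ to branch $i$ gets length $1+\varepsilon_i$, and every other edge gets
length $1$. Because $s\le3$ and $R$ is a metric, we can choose
$0\le\varepsilon_i\le\varepsilon$ such that
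$\varepsilon_i+\varepsilon_{i'}=R(o_i,o_{i'})$ for $i\ne i'$. If $s=1$, take
$\varepsilon_1=0$ and identify $\rho$ with $o_1$.

Let $Y$ be the set of leaves of $T$; it contains $\rho$ when $s=1$. The
resistances of $T$ and $G$ agree on $Y$. By (F5), we may compute $\Theta_Y$
and the law of $Z=Z_Y$ from the walk on $T$. Write $\delta=\delta_Y$ and
$w=\ell+\sum_i\varepsilon_i$, and put
\[
 \gamma(v)=\max_YU-U(v)\qquad(v\in Y),
\]
where $U$ is the potential of $G$. For the walk on $G$ started at $x\in Y$,
\eqref{eq:C} and \eqref{eq:tree} give
\begin{equation}\label{eq:exact-Y}
 \Ee_xC_Y=mw-2m\delta(x)+\tfrac12\gamma(x)-\tfrac12\Ee_x\gamma(Z).
\end{equation}
By \eqref{eq:lower}, \eqref{eq:Psi-upper} and \eqref{eq:insert},
\begin{equation}\label{eq:loss}
 2m\delta(x)+\tfrac12\Ee_x\gamma(Z)\le\tfrac12\gamma(x)+O(n\log n).
\end{equation}

Let $d$ denote the unweighted distance in $T$. It differs from the resistance
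of $T$ by $O(1/n)$. Write $|v|=d(v,\rho)$ for the depth of $v$, and let $D$ be
the largest depth. If $v$ lies in a branch attached at $o$, then
\eqref{eq:tetali} and (F1) give
\begin{equation}\label{eq:U-depth}
 U(v)=U(o)+2m|v|-2H(v,o),\qquad 0\le H(v,o)\le\ell^2.
\end{equation}
On the core, $U$ varies by at most $2m\varepsilon=O(n)$. Since
$m=(2+o(1))\ell^2$,
\begin{equation}\label{eq:gap}
 \gamma(v)\ge\ell^2(D-|v|)\qquad(v\in Y).
\end{equation}

Call a leaf $v$ \emph{good} if $\gamma(v)\le C_0n\log n$, where $C_0$ is a
large absolute constant. By \eqref{eq:loss}, \eqref{eq:gap} and
\eqref{eq:branching}, every good leaf $v$ satisfies
\begin{equation}\label{eq:good}
 |v|=D,\quad \Ee_v(D-|Z|)=o(1),\quad \delta(v)=o(1),\quad
 \Pp_v(e_i\ge3\text{ for some }i)=o(1).
\end{equation}
For the rest of this subsection, walks and resistances refer to $T$.

Choose a leaf $x_0$ with $\gamma(x_0)=0$. It is a vertex farthest from $\rho$,
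so it is an endpoint of a longest path in $T$. Let $\omega$ be the midpoint of
that path and $2r$ its unweighted length. Every vertex is within distance $r$
of $\omega$. Call the components of $T\setminus\{\omega\}$ \emph{arms}; at
this point $\omega$ could be the midpoint of an edge. We have
$D=r+d(\omega,\rho)$. A leaf has depth $D$ exactly when it is at distance $r$
from $\omega$ and its arm does not contain $\rho$.

\medskip\noindent\emph{Step 1: every arm with a leaf at distance $r$ from
$\omega$ contains a good leaf.}
This is clear for the arm of $x_0$. Let $B$ be another such arm, and let
$y\in B$ be at distance $r$ from $\omega$. Let $\omega'=\omega$ if $\omega$ is
a vertex, and otherwise let $\omega'$ be the vertex next to $\omega$ on the
side of $x_0$. Run the walk from $x_0$ until it reaches $\omega'$, and let $W$
be the set of leaves outside $B$ that are then unvisited. No leaf of $B$ has
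been visited yet.

If $W$ is empty, then $Z\in B$. Otherwise choose $v\in W$. The vertex
$\omega'$ lies between $v$ and $y$, and $d(\omega',v)\le d(\omega',y)$. The
walk therefore hits $v$ before $y$ with conditional probability at least
$1/2-o(1)$. If $W=\{v\}$, this event implies $Z\in B$. If $W$ has another
element $v'$, it implies that the walk reaches the median of $v,v',y$ while
all three are unvisited, so that $e_i\ge3$.

By \eqref{eq:good}, we conclude that $\Pp_{x_0}(Z\in B)\ge1/2-o(1)$. Since
$\Ee_{x_0}\gamma(Z)=O(n\log n)$ by \eqref{eq:loss}, the arm $B$ contains a
good leaf, provided $C_0$ is large enough.

In particular, at least two arms contain good leaves, and neither of them
contains $\rho$. Hence $\omega$ is a vertex.

\medskip\noindent\emph{Step 2: every leaf is at distance $r$ from $\omega$.}
Let $x$ be a good leaf. Since good leaves occur in two arms, it suffices to
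treat the leaves outside the arm of $x$. We have
$0\le r-d(Z,\omega)\le D-|Z|$. Thus \eqref{eq:L}, \eqref{eq:tree} and
\eqref{eq:good} give
\begin{equation}\label{eq:L-near}
 L_Y(x,\omega)=w/2-o(1).
\end{equation}

List the leaves outside the arm of $x$ as $v_1,v_2,\ldots$, in nonincreasing
order of $R(\omega,\cdot)$. Then $d(\omega,v_1)=r$. Let $S_i$ consist of
$v_1,\ldots,v_i$ and the leaves in the arm of $x$. By \eqref{eq:L} and
\eqref{eq:tree},
\[
 L_{S_1}(x,\omega)\le w(S_1)/2+O(1/n).
\]
For $i\ge2$, let $p$ be the vertex nearest to $v_i$ in the subtree spanned by
$S_{i-1}$. It lies on the path from $\omega$ to some $v_{i'}$ with $i'<i$. Put
$a=R(p,v_i)$ and $a'=R(p,v_{i'})$. Then $1\le a\le a'$ and
$w(S_i)-w(S_{i-1})=a$. Every visit to $\omega$ that is counted by $L_{S_i}$
but not by $L_{S_{i-1}}$ occurs between $\tau_{v_{i'}}$ and $\tau_{v_i}$.
Therefore
\begin{align*}
 L_{S_i}(x,\omega)-L_{S_{i-1}}(x,\omega)
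 &\le\Pp_x(\tau_{v_{i'}}<\tau_{v_i})\,g_{\{v_i\}}(v_{i'},\omega)\\
 &=\frac{a^2}{a+a'}
 =\frac a2-\frac{a(a'-a)}{2(a+a')}.
\end{align*}
Suppose that $d(\omega,v_i)<r$ for some $i$, and take the first such $i$. Then
$a'-a\ge1-o(1)$, so the last fraction is at least $1/6-o(1)$. Summing over all
indices gives $L_Y(x,\omega)\le w/2-1/6+o(1)$, which contradicts
\eqref{eq:L-near}.

By Steps 1 and 2, every arm contains a good leaf, so no arm contains $\rho$.
Thus $\omega=\rho$, the arms are the branches, $s\ge2$, and all leaves have
depth $D$.

\medskip\noindent\emph{Step 3: at most two leaves lie outside any branch.}
Suppose that three leaves lie outside the branch of a good leaf $x$, and let
$v$ be their median. The walk from $x$ enters the subtree that they span at a
vertex $p$. Label the leaves $y_1,y_2,y_3$ so that $p$ lies between $v$ and
$y_1$. All three are at distance $2D$ from $x$, so
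$d(p,v)\le d(p,y_2)=d(p,y_1)$. With probability at least $1/2-o(1)$, the walk
therefore reaches $v$ before any of the three leaves. This contradicts
\eqref{eq:good}.

\medskip
Two possibilities remain. Either there are three branches, each a path of
length $D$, or there are two branches, each a path of length $D$ or a fork of
depth $D$ with two equal prongs. In both cases $D\ge\ell/4$.

\subsection{Completing the core and excluding a fourth leaf}

We return to the walk on $G$ and first sharpen \eqref{eq:insert}. Start at
$x\in Y$, fix a leaf $y$ in another branch, and consider the core tour that
begins at time $\tau_K$. By (F4), its expected number of visits to $y$ is
$O(n^{-1}\log n)$. A walk at $y$ makes on average $D$ visits to $y$ before it
returns to $K$. The tour thus visits $y$ with probability $O(n^{-2}\log n)$.
If it does not, then $C=C_Y$. From any leaf, the expected time to cover $K$ is
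at most $\ell^2+O(n\log n)$. Hence
\begin{equation}\label{eq:sharp-insert}
 \cov(G)\le\Ee_xC_Y+O(\log n)\qquad(x\in Y).
\end{equation}

Suppose that $G[K]$ lacks $q$ edges. Taking $x=x_0$ in \eqref{eq:exact-Y}
gives
\[
 \cov(G)\le\Psi_n(\ell)-q\ell+O(n).
\]
By \eqref{eq:Psi} and \eqref{eq:lower}, it follows that $q=O(1)$ and
$\ell=n/3+O(1)$. Any two core vertices $o\ne o'$ now have $k-O(1)$ common
neighbors. Together with Rayleigh's principle, this gives
$R(o,o')=2/k+O(n^{-2})$. Therefore
\begin{equation}\label{eq:near-clique}
 mR(o,o')=2n/3+O(1),\qquad U(o)-U(o')=O(1).
\end{equation}
For the second estimate, note that $R(z,o)-R(z,o')=O(n^{-2})$ for
$z\in K\setminus\{o,o'\}$. For the remaining vertices, whose degrees sum to
$O(n)$, this difference is $O(1/n)$.

\medskip\noindent\emph{Three branches.}
Here $\ell$ is divisible by $3$. By \eqref{eq:exact-Y} and
\eqref{eq:sharp-insert},
\[
 \cov(G)\le\Psi_n(\ell)-q\ell+\frac m2\sum_{i<i'}R(o_i,o_{i'})+O(\log n).
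\]
The third term is $n+O(1)$ if the $o_i$ are distinct, and at most $2n/3+O(1)$
otherwise. Since $\beta(\ell)=1$, Lemma~\ref{lem:shape} and the extremality of
$G$ force $q=0$ and distinct $o_i$. Thus $G\cong G_n(0,\ell/3)$.

\medskip\noindent\emph{Two forks.}
Let the prongs of the fork containing $x_0$ have length $a\ge1$, and let those
of the other fork have length $b\ge1$. Then $\ell=2D+a+b$. Let $v$ be the
branch point of the second fork, and let $L$ be the resistance between the two
branch points. In the tree network $T$, we have $e_i=3$ at $v$ until a second
leaf is visited. Since $a+L+b=2D+O(1/n)$,
\[
 \delta(x_0)\ge\tfrac12g_{Y\setminus\{x_0\}}(x_0,v)
 =\frac12\cdot\frac{ab/2}{a+L+b/2}
 \ge\frac{ab}{8D}\ge\frac{ab}{4\ell}.
\]
Consequently,
\[
 \cov(G)\le\Psi_n(\ell)+\frac{2n}3-(1-o(1))\frac{abn}3+O(\log n).
\]
If $ab=1$, then $\ell$ is even and $\beta(\ell)\ge2/3$. If $ab\ge2$, we use
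$\beta(\ell)\ge1/3$. In either case Lemma~\ref{lem:shape} provides a better
graph, so this shape does not occur.

\medskip\noindent\emph{Two branches, at least one of them a path.}
Let $x$ be the end of the path. Let the other branch have a stem of length
$t\ge1$ and prongs of length $b\ge0$. By \eqref{eq:U-depth}, (F1) and
\eqref{eq:near-clique}, $U(x)-U(Z)=4bt+O(1)$. Hence
\[
 \cov(G)\le\Psi_n(\ell)-q\ell+mR(o_1,o_2)-2bt+O(\log n).
\]
On the other hand, Proposition~\ref{prop:values} gives
\[
 \cov(G_n(t,b))=\Psi_n(\ell)+2n/3-2bt+O(\log n).
\]
Extremality forces $q=0$ and $o_1\ne o_2$. Thus $G\cong G_n(t,b)$, which
completes the proof of Proposition~\ref{prop:localization}. \qed

\begin{thebibliography}{99}

\bibitem{AF}
D.~Aldous and J.~A. Fill,
\emph{Reversible Markov Chains and Random Walks on Graphs},
unfinished monograph, 2002; recompiled 2014.

\bibitem{AKLLR}
R.~Aleliunas, R.~M. Karp, R.~J. Lipton, L.~Lov\'asz and C.~Rackoff,
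Random walks, universal traversal sequences, and the complexity of maze
problems, \emph{Proc. 20th FOCS} (1979), 218--223.

\bibitem{BW}
G.~Brightwell and P.~Winkler,
Maximum hitting time for random walks on graphs,
\emph{Random Structures Algorithms} \textbf{1} (1990), 263--276.

\bibitem{CRRST}
A.~K. Chandra, P.~Raghavan, W.~L. Ruzzo, R.~Smolensky and P.~Tiwari,
The electrical resistance of a graph captures its commute and cover times,
\emph{Comput. Complexity} \textbf{6} (1996), 312--340.

\bibitem{CTW}
D.~Coppersmith, P.~Tetali and P.~Winkler,
Collisions among random walks on a graph,
\emph{SIAM J. Discrete Math.} \textbf{6} (1993), 363--374.

\bibitem{Feige95}
U.~Feige,
A tight upper bound on the cover time for random walks on graphs,
\emph{Random Structures Algorithms} \textbf{6} (1995), 51--54.

\bibitem{Feige96}
U.~Feige,
Collecting coupons on trees, and the cover time of random walks,
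\emph{Comput. Complexity} \textbf{6} (1996), 341--356.

\bibitem{Jonasson}
J.~Jonasson,
Lollipop graphs are extremal for commute times,
\emph{Random Structures Algorithms} \textbf{16} (2000), 131--142.

\bibitem{Lollipop}
\emph{Lollipop graphs maximize cover time},
preprint, arXiv:2612.47276.

\bibitem{LP}
R.~Lyons and Y.~Peres,
\emph{Probability on Trees and Networks},
Cambridge University Press, 2016.

\bibitem{Matthews}
P.~Matthews,
Covering problems for Markov chains,
\emph{Ann. Probab.} \textbf{16} (1988), 1215--1228.

\bibitem{Tetali}
P.~Tetali,
Random walks and the effective resistance of networks,
\emph{J. Theoret. Probab.} \textbf{4} (1991), 101--109.

\end{thebibliography}

\end{document}
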